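\documentclass[reqno,11pt]{amsart}
\usepackage{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Type II mobility edges]{Exact Type II mobility edges for all frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang and Zhou proved that, for Diophantine frequencies and almost every phase, the energies $\pm\lambda$ separate singular continuous spectrum from Anderson localization in a mosaic-type Jacobi operator. We show that for an arbitrary irrational frequency $\alpha$ and an arbitrary phase $\theta$ the transition takes place at $\pm\lambda\cosh R(\alpha,\theta)$. Here $R$ is the growth rate of an explicit product, in which frequency and phase resonances compete with the near zeros of the hopping. Apart from the two transition energies, the only case left open is the absence of eigenvalues in $(-\lambda,\lambda)$ at the countably many reflection symmetric phases, when $R=0$.
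\end{abstract}

\maketitle

\section{Introduction}
A mobility edge (ME) is an energy at which the nature of the quantum states changes. The notion comes from the theory of Anderson localization in disordered solids \cite{Anderson}, and one-dimensional quasiperiodic lattices are among the few systems where an ME can be located by a proof \cite{WXYZZ}. These lattices carry extended, critical and localized states, which correspond to absolutely continuous, singular continuous and pure point spectrum. Accordingly, Wang and Zhou \cite{WZ} distinguish MEs of Type I (extended/localized), Type II (critical/localized) and Type III (critical/extended).

An exact formula for an ME is usually found by computing where the Lyapunov exponent becomes positive. A positive exponent, however, produces localization only if it beats the resonances of the frequency \cite{Gordon,AS} and of the phase \cite{JS}. The true position of a Type II ME should therefore depend on arithmetic. Is it still given by an exact formula when no Diophantine condition is imposed? In this paper we show that it is, for the model of \cite{WZ}.

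\subsection{Main results}
\subsubsection{The model}
Let $\lambda>0$, $\alpha\in\R\backslash\Q$ and $\theta\in\T=\R/\Z$. Throughout the paper,
$$\omega=2\alpha,\qquad c_n=c_n(\theta)=2\cos2\pi(\theta+n\omega).$$
The mosaic-type operator, proposed in \cite{ZWPZL}, acts on $\ell^2(\Z)$ by
\begin{equation}\label{model}
\begin{split}
[\cH_\theta u](2n)&=\lambda u(2n-1)+\tfrac12c_n\big(u(2n)+u(2n+1)\big),\\
[\cH_\theta u](2n+1)&=\lambda u(2n+2)+\tfrac12c_n\big(u(2n)+u(2n+1)\big).
\end{split}
\end{equation}
Its spectrum $\Sigma$ does not depend on $\theta$. As in \cite{WZ}, we call $\theta$ \emph{$2\alpha$-rational} if $2\theta\in\omega\Z+\Z$. Theorem 1.1 of \cite{WZ} states that, for Diophantine $\alpha$ and almost every $\theta$, the spectrum is purely singular continuous in $(-\lambda,\lambda)$, and that Anderson localization (pure point spectrum with exponentially decaying eigenfunctions) holds outside $[-\lambda,\lambda]$. The first half is in fact proved there for every irrational $\alpha$, if $\theta$ is not $2\alpha$-rational and no $c_n$ vanishes. The second half uses Diophantine conditions on both $\alpha$ and $\theta$.

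\subsubsection{Arithmetic transitions}
Let $\|x\|=\operatorname{dist}(x,\Z)$, and put
$$\beta=\limsup_{|n|\to\infty}\frac{-\ln\|n\omega\|}{|n|},\qquad \delta=\limsup_{|n|\to\infty}\frac{-\ln\|2\theta+n\omega\|}{|n|}.$$
For the almost Mathieu operator with frequency $\omega$, the transition occurs when the Lyapunov exponent equals $\beta$ if $\delta=0$ \cite{AYZ,JL18}, equals $\delta$ if $\beta=0$ \cite{JL24}, and equals $2\beta$ if $2\theta\in\omega\Z+\Z$ \cite{Liu25,Liu26}. Very recently, Jitomirskaya and Liu \cite{JL26} and He, Wang and You \cite{HWY} found the threshold for all frequencies and phases: it is the exponential growth rate of $\prod_{j=1}^{n}|c_{\pm j}-c_0|^{-1}$.

Less is known for singular models. The transition for the extended Harper's model is known for almost every phase \cite{HJ}. For the Maryland model it is known for all parameters \cite{JL17,HJY} (see \cite{HX} for a mosaic version), but that potential is monotone and has no phase resonances.

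\subsubsection{The mobility edge for all frequencies}
Let $I_n=\{1,\dots,n\}$ for $n>0$ and $I_n=\{n,\dots,-1\}$ for $n<0$. If $c_0\ne0$, define
\begin{equation}\label{defR}
\Pi(n)=\prod_{j\in I_n,\ c_j\neq c_0}\frac{|c_j|}{|c_j-c_0|},\qquad R(\alpha,\theta)=\limsup_{|n|\to\infty}\frac{\ln^+\Pi(n)}{|n|}\in[0,\infty].
\end{equation}
At most one factor is omitted, and only for $2\alpha$-rational $\theta$. If $c_0=0$, put $R(\alpha,\theta)=R(\alpha,\theta+\omega)$. Our main result is the following.

\begin{theorem}\label{main}
Let $\lambda>0$, $\alpha\in\R\backslash\Q$, $\theta\in\T$, and put $E_c=\lambda\cosh R(\alpha,\theta)$.
\begin{itemize}
\item $\cH_\theta$ exhibits Anderson localization in $\Sigma\backslash[-E_c,E_c]$.
\item $\cH_\theta$ has purely singular continuous spectrum in $\Sigma\cap(-E_c,E_c)$, provided that $\theta$ is not $2\alpha$-rational or that $R(\alpha,\theta)>0$.
\end{itemize}
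\end{theorem}

Both sets are nonempty if $E_c<2$. Indeed, $\Sigma$ meets $(-\lambda,\lambda)$ by \cite[Corollary 3.5]{WZ}, and the test vectors $\delta_{2n}+\delta_{2n+1}$ give $\max\Sigma\ge2$. The energies $\pm E_c$ may lie in gaps. In several cases $R$ takes a familiar form. Let $q_k$ be the continued fraction denominators of $\omega$.

\begin{proposition}\label{values}
\begin{itemize}
\item[(i)] If $\beta=0$, then $R(\alpha,\theta)=\delta$ for every $\theta$.
\item[(ii)] For every irrational $\alpha$, $R(\alpha,\theta)=\beta$ for almost every $\theta$.
\item[(iii)] $R(\alpha,0)=2\limsup q_k^{-1}\ln q_{k+1}$, where $k\to\infty$ along the indices with $4\nmid q_k$.
\end{itemize}
\end{proposition}

By (ii), Theorem \ref{main} contains \cite[Theorem 1.1]{WZ}, and for almost every phase the ME is $\pm\lambda\cosh\beta$. By (iii), if the partial quotients of $\omega$ are $4,a_2,4,a_4,\dots$, then $\cH_0$ is localized in all of $\Sigma\backslash[-\lambda,\lambda]$, however fast the $a_{2k}$ grow.

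\begin{remark}
We do not decide whether $\pm E_c$ are eigenvalues when $0<R<\infty$. We also do not exclude eigenvalues in $(-\lambda,\lambda)$ when $\theta$ is $2\alpha$-rational and $R=0$. These phases are left out in \cite{WZ} as well; for the critical almost Mathieu operator they were settled in \cite{J21} by a special argument. For the dual (Type III) model of \cite{WZ} we only show that the corresponding exception is necessary, see Remark \ref{dual}.
\end{remark}

\subsection{Novelty}
\subsubsection{Three competing mechanisms}
The denominators in \eqref{defR} are those of \cite{JL26,HWY}, and they record frequency and phase resonances. The numerators record the near zeros of the hopping. We call these \emph{barriers}; they play the role of the anti-resonances of \cite{JL17,HJY}. In \eqref{model} all three mechanisms can act at the same scale, and this changes the problem. The almost Mathieu threshold is at least $\max\{\beta,\delta\}$, so in its localized regime every small divisor is at worst exponentially small. Here $R$ can vanish while $\beta=\infty$, and localization has to be proved in the presence of arbitrarily small divisors.

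\subsubsection{An exact effective Jacobi matrix}
When $\beta=\infty$, an exponentially small truncation error can be much larger than the divisor it is compared with. We therefore do not truncate. We restrict the eigenvalue equation exactly to the resonant sites, which gives a new Jacobi matrix. Up to a common shift and subexponential factors, its diagonal entries are the small divisors, and its off-diagonal entries carry the barriers. The product \eqref{defR} is the leading term of its perturbation series.

\subsection{Difficulty, ideas of the proof}
\subsubsection{Singular continuous spectrum}
The Gordon and palindromic arguments \cite{Gordon,JS} show that an eigenfunction forces the transfer matrices up to a resonance to be large. On the other hand, every intermediate resonance reduces their growth. For the almost Mathieu operator, quantitative forms of these two facts are \cite[Propositions 4.2 and 4.5]{HWY}; see also \cite[Section 5]{JL26}. Lemma \ref{green} is a version for a singular equation, with constants that do not depend on the barriers or on the length of the interval.

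\subsubsection{Anderson localization}
The reduction requires lower bounds for Dirichlet determinants whose endpoints are prescribed resonant sites, and for their derivatives in the phase. Jitomirskaya's interpolation argument \cite{J99} only produces a large determinant somewhere in a family of intervals. In Section \ref{zeros} we run it with multiplicities, and we move the endpoints using the fact that orders of vanishing are additive. After the reduction, at most one phase resonance is too strong for perturbation theory. There we compare the solution with its reflection, an idea from \cite{JS,JL24}.

\section{Preliminaries}
We write $\eps$ and $C$ for small and large positive constants, which may change from line to line. Put $S_j=2\sin\pi j\omega$ and $T_j=2\sin\pi(2\theta+j\omega)$. Then
\begin{equation}\label{trig}
|c_j-c_l|=|S_{j-l}T_{j+l}|,\qquad |c_j|=\prod_{\pm}|2\sin\pi(\theta\pm\tfrac14+j\omega)|.
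\end{equation}

\subsection{Continued fraction expansion}
Recall that $\|j\omega\|\ge\|q_k\omega\|\ge1/(2q_{k+1})$ for $0<|j|<q_{k+1}$, and $\|q_k\omega\|\le1/q_{k+1}$. For finite $I\subset\Z$ put $\mathsf S_I(x)=\prod_{j\in I}|2\sin\pi(x+j\omega)|$. By unique ergodicity,
\begin{equation}\label{sineup}
\mathsf S_I(x)\le e^{o(|I|)}\quad\text{uniformly in $x\in\R$ and in intervals $I$, as }|I|\to\infty.
\end{equation}
By \cite[Lemma 9.7]{AJ}, if $I$ is an interval with $|I|=q_k$ and $j_0\in I$ minimizes $\|x+j\omega\|$, then $|\ln\mathsf S_{I\backslash\{j_0\}}(x)|\le C\ln q_k$.

\begin{lemma}\label{sine}
Let $q=q_k\to\infty$. Suppose that $\ell=q$, or that $q\le\ell<q_{k+1}$ and $\ell\|q\omega\|\ge e^{-o(q)}$. Then $\|j\omega\|\ge e^{-o(\ell)}$ for $0<|j|<\ell$, and
$$\mathsf S_I(x)=e^{o(\ell)}\min_{j\in I}\|x+j\omega\|$$
uniformly in $x\in\R$ and in intervals $I$ with $1\le|I|\le\ell$.
\end{lemma}

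\begin{proof}
The first claim is immediate. For the upper bound on $\mathsf S_I$, delete the minimizing index and use \eqref{sineup}. For the lower bound when $|I|\le q$, extend $I$ to an interval of length $q$, apply the estimate of \cite{AJ}, and bound the added factors by \eqref{sineup}. This gives the claim with error $e^{o(q)}$.

In general, cut $I$ into $M+1$ intervals of length at most $q$, with $M\le\ell/q$. The points $x+j\omega$, $j\in I$, are $\|q\omega\|$-separated. So the product of the $M+1$ minima is at least $\min_I\|x+j\omega\|$ times
\[M!\Big(\frac{\|q\omega\|}2\Big)^M\ge\Big(\frac{Mq}{\ell}\Big)^M\Big(\frac{\ell\|q\omega\|}{2eq}\Big)^M\ge e^{-o(\ell)}.\qedhere\]
\end{proof}

\begin{lemma}\label{invariance}
$R(\alpha,\theta+\omega)=R(\alpha,-\theta)=R(\alpha,\theta)$.
\end{lemma}

\begin{proof}
If $c_l\neq0$, let $\Pi_l(n)$ be the product of $|c_j|/|c_j-c_l|$ over $j\in l+I_{n-l}$ with $c_j\ne c_l$. Its growth rate is $R(\alpha,\theta+l\omega)$. Suppose $c_lc_{l+1}\ne0$. For large $n>0$, \eqref{trig} gives
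\begin{align*}
\Pi_{l+1}(n)+\Pi_{l+1}(n+1)&\ge\eps(|S_{n-l}|+|c_{n+1}|)\Pi_l(n),\\
\Pi_{l}(n)+\Pi_{l}(n+1)&\ge\eps(|T_{n+l+1}|+|c_{n+1}|)\Pi_{l+1}(n).
\end{align*}
By \eqref{trig} again, the brackets are at least $|c_{l+1}|/2$ and $|c_l|/2$. Negative $n$ are treated in the same way, so $\Pi_l$ and $\Pi_{l+1}$ have the same rate. At most one $c_l$ vanishes. In that case $c_{2l-j}=-c_j$, so $\Pi_{l-1}$ and $\Pi_{l+1}$ have the same rate. Finally, $c_j(-\theta)=c_{-j}(\theta)$.
\end{proof}

\subsection{The reduced equation}
Fix $E\in\R$ and define $t$, $g$ and $L\ge0$ by
$$t=E/\lambda,\qquad g=2(E^2-\lambda^2)/\lambda,\qquad\cosh L=\max\{1,|t|\}.$$
For a formal solution of $\cH_\theta u=Eu$ put $w_n=\frac{(-1)^n}2c_n(u(2n)+u(2n+1))$. Then
\begin{equation}\label{uw}
(-1)^nw_n=Eu(2n+1)-\lambda u(2n+2),\quad(-1)^{n+1}w_{n+1}=Eu(2n+2)-\lambda u(2n+1).
\end{equation}
Let $E\ne\pm\lambda$. Solving \eqref{uw} for $u$ and substituting in the definition of $w$, we get
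\begin{equation}\label{red}
c_n(w_{n+1}+w_{n-1})=(2tc_n-g)w_n.
\end{equation}
Equivalently, $w_n=c_n\check w_n$, where for any sequence we write $\check w_n=(2tw_n-w_{n+1}-w_{n-1})/g$. By \eqref{uw}, $u$ is nonzero, polynomially bounded, square summable or exponentially decaying exactly when $w$ is. By Lemma \ref{invariance} we may move the origin, so \emph{we always normalize $w_0=1$}. Then $c_0\ne0$ and $\check w_0=1/c_0$.

For $a<b$, let $D(a,b)=D(a,b;\theta)$ be the determinant of the tridiagonal matrix with rows $(-c_j,\,2tc_j-g,\,-c_j)$, $a<j<b$. Thus $D(a,a+1)=1$, and we set $D(a,a)=0$. Put
$$P(a,b)=e^{-L(b-a)}D(a,b),\qquad\Gamma(a,b)=\Gamma(b,a)=e^{-L(b-a)}\prod_{a<j<b}c_j.$$
Both $P$ and $\Gamma$ satisfy
\begin{equation}\label{cov}
P(y+a,y+b;\theta)=P(a,b;\theta+y\omega),\qquad P(y-b,y-a;\theta)=P(a,b;-\theta-y\omega).
\end{equation}
If $w$ solves \eqref{red}, then $\check w$ solves the transposed system. Cramer's rule gives, for $a<n<b$,
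\begin{equation}\label{poisson}
P(a,b)\check w_n=\Gamma(a,n)P(n,b)w_a+P(a,n)\Gamma(n,b)w_b.
\end{equation}

Where no $c_j$ vanishes, $G(a,b)=P(a,b)/\Gamma(a,b)$ solves \eqref{red} in each variable, with $G(a,a)=0$ and $G(a,a+1)=1$. Suppose that $f$ solves \eqref{red} with other coefficients $\tilde c_j$. Variation of constants gives
\begin{equation}\label{source}
G(a,b)f_n=G(n,b)f_a+G(a,n)f_b+\sum_{a<j<b}G(a,n\wedge j)G(n\vee j,b)\frac{\psi_j}{c_j},
\end{equation}
where $\psi_j=g(c_j-\tilde c_j)\check f_j$. Finally, for $a\le a'<b\le b'$ the Pl\"ucker identity for $G$ reads
\begin{equation}\label{plucker}
P(a,b)P(a',b')-P(a,b')P(a',b)=c_{a'}c_b\,\Gamma(a',b)^2P(a,a')P(b,b').
\end{equation}
By continuity, \eqref{plucker} holds at every phase.

\subsection{Cocycle, Lyapunov exponent}
The next lemma is a form of the formula for the Lyapunov exponent in \cite[Lemma 3.2]{WZ}. We include a proof.

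\begin{lemma}\label{upper}
Suppose that \eqref{red} has a polynomially bounded solution with $w_0=1$. Then, uniformly in $\varphi\in\R$ as $b-a\to\infty$,
$$|P(a,b;\varphi)|\le e^{o(b-a)},\qquad|\Gamma(a,b;\varphi)|\le e^{-L(b-a)+o(b-a)}.$$
\end{lemma}

\begin{proof}
The second bound is \eqref{sineup}. Let $c=2\cos2\pi\varphi$ and $B(\varphi)=\left(\begin{smallmatrix}2tc-g&-c\\c&0\end{smallmatrix}\right)$. Up to bounded factors, the entries of the $k$-th iterate of the cocycle $(\omega,B)$ are determinants $D(a,b)$ with $|b-a-k|\le1$, and the upper left entry is exactly such a determinant. Let $\Lambda(y)$ be the Lyapunov exponent of $B(\cdot+iy)$. By the uniform subadditive ergodic theorem \cite{Furman}, it suffices to show that $\Lambda(0)=L$.

The function $\Lambda$ is convex and even. For $y>0$ the cocycle $B/c$ is analytic with values in $SL(2,\C)$, and it tends to $\left(\begin{smallmatrix}2t&-1\\1&0\end{smallmatrix}\right)$ as $y\to\infty$. By quantization of the acceleration \cite{Avila}, the slopes of $\Lambda$ lie in $2\pi\Z$, and $\Lambda(y)=2\pi y+L$ for large $y$. So either $\Lambda(0)=L$, or $\Lambda\equiv\Lambda_0>L$ on some interval $|y|\le y_0$.

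Assume the latter. Let $q$ be a large denominator, $|k-q|\le1$, and $f=e^{-\Lambda_0k}D(0,k;\cdot)$. Then $|f|\le e^{o(q)}$ on the strip $|\Im\varphi|\le y_0$. Take an interval $I\subset[q/4,3q/4]$ of even cardinality at least $q/3$, and put $\Omega(\varphi)=\prod_{i\in I}2\sin\pi(\varphi-\theta+i\omega)$. At each zero $z$ of $\Omega$, the value $f(z)$ is exponentially small by \eqref{poisson}, and $|\Omega'(z)|\ge e^{-o(q)}$ by Lemma \ref{sine}. On the boundary of the strip, $\Omega$ is exponentially large. By the maximum principle, the holomorphic function
$$\frac{f(\varphi)}{\Omega(\varphi)}-\sum_z\frac{\pi f(z)}{\Omega'(z)}\cot\pi(\varphi-z)$$
is exponentially small. By \eqref{sineup}, so is $f$ on $\R$. Hence the $q$-th iterate of $B$ has norm at most $e^{(\Lambda_0-\eps)q}$ on $\R$, which contradicts $\Lambda(0)=\Lambda_0$.
\end{proof}

\section{Resonances and barriers}\label{arith}
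This section is purely arithmetic. Fix $\theta$ with $c_0\ne0$ and a number $L\ge0$, and put
$$\rho(y)=e^{-L|y|}\Pi(y),\qquad\rho(0)=1.$$
If $\theta$ is $2\alpha$-rational, $K_*$ denotes the integer with $2\theta+K_*\omega\in\Z$. In that case no $c_j$ vanishes.

\subsection{Scales}
All our arguments concern a sequence of integers $n$ with $N=|n|\to\infty$. The quantities below depend on the index of this sequence, and a \emph{site} is an integer that depends on the index. To avoid repeated extraction of subsequences, we fix a free ultrafilter on the index set, and we understand limits, inequalities and the symbols $o$, $O$ along it. Every real sequence then has a limit in $[-\infty,\infty]$.

Let $q$ be the largest denominator of $\omega$ with $q\le20N$, and let $\eta=q\omega-p$, where $p$ is the nearest integer. There are two possibilities.
\begin{itemize}
\item The \emph{aperiodic case}: $N|\eta|\ge e^{-o(q)}$. We put $\ell=20N$.
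\item The \emph{periodic case}: $N|\eta|\le e^{-\eps q}$. We put $\ell=q$.
\end{itemize}
Lemma \ref{sine} applies in both. We write
$$A\lesssim B\ \text{ if }\ |A|\le e^{o(\ell)}|B|,\qquad A\ll B\ \text{ if }\ |A|\le e^{-\eps\ell}|B|\text{ for some }\eps>0,$$
and $A\approx B$ if $A\lesssim B\lesssim A$. For any $A$ and $B$, either $A\ll B$ or $B\lesssim A$. An estimate that holds for every site in a given range is uniform in that range, since it can be applied to the worst site.

A site $y$ is \emph{direct} if $\|y\omega\|\ll1$, a \emph{mirror site} if $\|2\theta+y\omega\|\ll1$, and \emph{resonant} in either case. It is a \emph{barrier} if $c_y\ll1$. A resonant site satisfies $c_y-c_0\ll1$, so it is not a barrier.

\begin{lemma}\label{sites}
\begin{itemize}
\item[(i)] Two distinct direct sites, or two distinct mirror sites, are at least $\ell$ apart.
\item[(ii)] If $K$ is a mirror site and $y$ is a barrier, then $2(K-2y)$ is direct and $K-2y$ is not.
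\item[(iii)] If $\theta$ is not $2\alpha$-rational and $K$ is a mirror site with $|K|\le\ell/2$, then $|K|\to\infty$,
$$\Gamma(0,K)\approx e^{-L|K|},\qquad\rho(K)\approx e^{-L|K|}/\|2\theta+K\omega\|.$$
\item[(iv)] In the aperiodic case, either $\rho(n)\lesssim1$, or $\rho(n)\lesssim\rho(K)$ for some $K\in I_n$ as in (iii).
\end{itemize}
\end{lemma}

\begin{proof}
In (i) the difference is direct, and Lemma \ref{sine} applies. A barrier satisfies $\|2\theta+2y\omega-\frac12\|\ll1$, so $\|(K-2y)\omega-\frac12\|\ll1$, which gives (ii). In particular $|K-2y|\ge\ell/2$.

In (iii), a bounded $K$ would give $2\theta+K\omega\in\Z$. No barrier and no resonant site lies strictly between $0$ and $K$, so the two estimates follow from \eqref{trig} and Lemma \ref{sine}.

In (iv), $I_n$ contains no direct site and at most one mirror site $K$. For $2\alpha$-rational $\theta$ this site is $K_*$, whose factor is omitted from $\Pi$. By Lemma \ref{sine}, an interval without resonant sites contributes a factor $\lesssim1$ to $\rho(n)$.
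\end{proof}

\subsection{The periodic case}
Here we only consider sites that are $O(N)$ and indices $i,j=O(N/q)$, so that $j\eta\ll1$. The direct sites are the multiples of $q$. If there are mirror sites, they form a progression $K+q\Z$ with $|K|\le q/2$. Replacing $\theta$ by $-\theta$ and reflecting $\Z$ if necessary, we assume $K\ge0$. Let $\tau\ll1$ be congruent to $2\theta+K\omega$ modulo $1$, and put $\tau_j=\tau+j\eta$. In each of three cases we define an increasing sequence of resonant sites $z_i$, with $z_0=0$, and numbers $\xi_i$.

\smallskip
\noindent\textbf{Case A:} there are no mirror sites. Put $z_j=jq$ and $\xi_j=j\eta$.

\smallskip
\noindent\textbf{Case B:} there are mirror sites and $\theta$ is not $2\alpha$-rational. Put $s=e^{-LK}$ and
$$z_{2j}=jq,\quad z_{2j+1}=K+jq,\quad\xi_{2j}=j\eta,\quad\xi_{2j+1}=\tau_j.$$
At most one index $J$ satisfies $|\tau_J|\le|\eta|/8$. If it exists, we put $i_*=2J+1$ and call $z_{i_*}$ the \emph{exceptional site}. If not, all terms involving $J$ or $i_*$ are to be ignored. Note that $|\xi_i|\ge|\eta|/8$ for $i\ne0,i_*$.

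\smallskip
\noindent\textbf{Case C:} $\theta$ is $2\alpha$-rational, so $K=K_*$ and $\tau=0$. Put $z_j=K+jq$ for $j>0$, $z_j=jq$ for $j\le0$, and $\xi_j=(j\eta)^2$.

\smallskip
Let $\Gamma_i=|\Gamma(z_i,z_{i+1})|$ and $\gamma_j=|\Gamma(jq,jq+q)|$. In Cases A and C we have $\Gamma_j\approx\gamma_j$.

\begin{lemma}\label{per}
\begin{itemize}
\item[(i)] For $i\ge1$ we have $\rho(z_i)\approx\rho(z_{i-1})\Gamma_{i-1}/\xi_i$ and $\rho(z_{-i})\approx\rho(z_{1-i})\Gamma_{-i}/\xi_{-i}$. Moreover, $\rho(n)\lesssim\rho(z_i)$ for some $i$ with $|z_i|\le N+O(1)$.
\item[(ii)] $\gamma_j\lesssim\gamma_0+|j\eta|e^{-Lq}$.
\item[(iii)] If there are no barriers, then $\gamma_j\approx e^{-Lq}$. If there are barriers in Case B or C, they are the sites $K/2+(2i+1)q/4$, and
$$\gamma_j\approx e^{-Lq}\,|\tau+(2j+\tfrac12)\eta|\,|\tau+(2j+\tfrac32)\eta|.$$
\item[(iv)] In Case B, $\Gamma_{2j}\approx s$ and $\Gamma_{2j+1}\approx\gamma_j/s\lesssim s$. If moreover $\eta\ll\tau$, then
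\begin{equation}\label{ratio}
\frac{\gamma_{-1}+\gamma_0+\gamma_{j-1}+\gamma_j}{|j\eta\tau_j|}\lesssim\frac{\gamma_0}{|\eta\tau|}\qquad(j\ne0,J).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) and the first claim of (iii) follow from \eqref{trig} and Lemma \ref{sine}. Part (ii) is Bernstein's inequality for the trigonometric polynomial $\Gamma(0,q;\cdot)$.

Let $y$ be a barrier in Case B or C. By Lemma \ref{sites}(ii), $K-2y$ is an odd multiple of $q/2$. So $q$ is even, $p$ is odd, and $y$ is one of the integers $y_i=K/2+(2i+1)q/4$. Conversely,
$$|c_{y_i}|=2|\sin\pi(\tau+(i+\tfrac12)\eta)|\ll1.$$
Since $0\le K\le q/2$ and barriers are not resonant, the barriers in $[jq,jq+q]$ are $y_{2j}$ and $y_{2j+1}$, and both lie to the right of $K+jq$. Lemma \ref{sine} now gives (iii) and the first claim of (iv).

If $\eta\ll\tau$, then by (iii) the numerator on the left of \eqref{ratio} is $\lesssim\gamma_0(1+|j\eta/\tau|)^2$. The denominator is at least $\eps|\eta\tau|(1+|j\eta/\tau|)^2$. To see this, use $|\tau_j|\ge|\tau|/2$ if $|j\eta|\le|\tau|/2$, use $|\tau_j|\ge|j\eta|/2$ if $|j\eta|\ge2|\tau|$, and use $|\tau_j|\ge|\eta|/8$ in between.
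\end{proof}

\noindent\textbf{Proof of Proposition \ref{values}:} Take $L=0$, so that $\rho=\Pi$.

(i) If $\beta=0$, the periodic case does not occur, and Lemma \ref{sites}(iii),(iv) give $R\le\delta$. If $\delta>0$, then $\theta$ is not $2\alpha$-rational. Choose $n$ realizing $\delta$. Then $n$ is a mirror site, and Lemma \ref{sites}(iii) gives $R\ge\delta$.

(ii) For almost every $\theta$, both $\|2\theta+j\omega\|$ and $|c_j|$ are at least $\eps(1+|j|)^{-2}$. Then no mirror site or barrier is $O(\ell)$. So $\Pi(n)\lesssim1$ in the aperiodic case. In the periodic case we are in Case A, and $\Pi(jq)=e^{o(|j|q)}/(|j|!\,|\eta|^{|j|})$. This gives $R\le\beta$, and the choice $n=q$ gives equality.

(iii) For $\theta=0$ we again have $\Pi(n)\lesssim1$ in the aperiodic case. In the periodic case we are in Case C with $K=0$, and barriers exist exactly when $4\mid q$. If they exist, then $\Pi(n)\le e^{o(N)}$ by Lemma \ref{per}. If not, then $\Pi(jq)=e^{o(|j|q)}/(|j|!\,|\eta|^{|j|})^2$, and we conclude as in (ii). \qed

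\section{Zeros of the Dirichlet determinants}\label{zeros}
In this section $L>0$, and $w$ is a polynomially bounded solution of \eqref{red} with $w_0=1$. We assume that
\begin{equation}\label{sep}
\text{$\theta$ is $2\alpha$-rational, or no mirror site is $o(\ell)$.}
\end{equation}
Put $m=2$ in the first case and $m=1$ in the second. A \emph{cluster} is a single resonant site if $m=1$, and a pair $\{y,y+K_*\}$ with $y$ direct if $m=2$. The difference of a mirror site and a direct site is a mirror site. So, by Lemma \ref{sites}(i), distinct clusters are at least $\mu_0\ell$ apart for some $\mu_0\in(0,1)$.

Let $f$ be a trigonometric polynomial of degree $O(\ell)$ with $\sup|f|\lesssim1$. By Bernstein's inequality, each derivative of fixed order is $\lesssim1$. The \emph{order} of $f$ at $\varphi$ is the least $r\ge0$ with $f^{(r)}(\varphi)\approx1$, or $\infty$ if there is none. Orders add under multiplication. They do not change if we move $\varphi$ by an amount $\ll1$, or add to $f$ such a polynomial with supremum $\ll1$. For $b-a=O(\ell)$, let $\nu(a,b)$ be the order of $P(a,b;\cdot)$ at $\theta$. By \eqref{cov},
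\begin{equation}\label{move}
\nu(y+a,y+b)=\nu(a,b)\ \text{ for direct }y,\qquad\nu(y-b,y-a)=\nu(a,b)\ \text{ for mirror }y.
\end{equation}

\begin{lemma}\label{add}
Let all intervals below have length $O(\ell)$.
\begin{itemize}
\item[(i)] If $\min\{b,b'\}-\max\{a,a'\}\ge\eps\ell$, then $\nu(a,b)+\nu(a',b')=\nu(a,b')+\nu(a',b)$. In particular, if two intervals share at least $\eps\ell$ sites, the order of their union is at most the sum of their orders.
\item[(ii)] If $y$ is resonant and $y-a,\,b-y\ge\eps\ell$, then $\nu(a,b)\ge m$.
\end{itemize}
\end{lemma}

\begin{proof}
The right side of \eqref{plucker} is $\ll1$ uniformly in the phase, which proves (i). In (ii) we may take $y=0$, by \eqref{move}. Then \eqref{poisson} at $0$ gives $\nu(a,b)\ge1$. Let $m=2$. If $a+b=K_*$, then $P(a,b;\theta+x)$ is even in $x$ by \eqref{cov}, so $\nu(a,b)\ge2$. In general, \eqref{move} and (i) give
\begin{equation}\label{symm}
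2\nu(a,b)=\nu(a,b)+\nu(K_*-b,K_*-a)=\nu(a,K_*-a)+\nu(K_*-b,b)\ge4.\qedhere
\end{equation}
\end{proof}

\begin{lemma}\label{count}
Let $\eps\ell\le k\le\ell$. Let $\mathcal Z\subset\T$ be a union of at most three progressions with step $\omega$, each having at most $\ell$ terms, whose mutual distances are $\approx1$. Give each progression a multiplicity at most $3$. If $P(0,k;\cdot)$ has order at least the multiplicity at every point of $\mathcal Z$, then the total multiplicity is at most $2k-2$.
\end{lemma}

\begin{proof}
Put $\zeta=e^{2\pi i\varphi}$. Then $F(\zeta)=\zeta^{k-1}P(0,k;\varphi)$ is a polynomial of degree $2k-2$, whose leading coefficient has modulus $e^{-Lk}\sinh(kL)/\sinh L\ge\eps$. Let $\Omega$ be the monic polynomial with zeros $e^{2\pi iz}$, $z\in\mathcal Z$, with the given multiplicities. Suppose that $M=\deg\Omega\ge2k-1$. Then the leading coefficient of $F$ is the sum of the residues of $\zeta^{M-2k+1}F/\Omega$.

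Fix a zero of $\Omega$. By Lemma \ref{sine}, the product of the factors of $\Omega$ that belong to the other zeros is $\approx1$ there, and its logarithmic derivatives are $\lesssim1$. So the residue is a combination, with coefficients $\lesssim1$, of derivatives of $F$ that are $\ll1$. The sum of the residues is therefore $\ll1$, a contradiction.
\end{proof}

\begin{proposition}\label{structure}
Let $0<\mu<\mu_0/10$ and $k=\lfloor\mu\ell\rfloor$.
\begin{itemize}
\item[(i)] If $[a_0,a_0+2k]$ contains no resonant site, then $\nu(a,a+k)=0$ for some $a\in[a_0,a_0+k/4]$.
\item[(ii)] Let $y<y'$ with $y'-y=O(\ell)$. Let $y'$ be resonant, and let $y$ be either a resonant site of another cluster or a point $a$ as in (i). Then $\nu(y,y')=0$ if no further cluster lies between $y$ and $y'$, and $\nu(y,y')=m$ if exactly one does.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $f=P(0,k;\cdot)$. Its order at $\theta+a\omega$ is $\nu(a,a+k)$, and $f(\varphi)=f(-\varphi-k\omega)$. By Lemma \ref{add}(ii), $f$ has order at least $m$ on the two progressions
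$$\mathcal Z_\pm=\{\pm\theta-i\omega:\ k/20\le i\le19k/20\}.$$
If $m=1$, their distance is $\approx1$, and we use both. If $m=2$, we use $\mathcal Z_+$ with multiplicity $2$. Either way the total multiplicity is $1.8k+O(1)$. The progression $\{\theta+a\omega:a_0\le a\le a_0+k/4\}$ has distance $\approx1$ from $\mathcal Z_\pm$, because the sites $a+i$ are not resonant. By Lemma \ref{count}, $f$ has order $0$ at one of its points.

(ii) \textbf{Step 1: an interval of order $m$ around $0$.} If $f$ had order at least $m+1$ on all of $\mathcal Z_+$, hence on $\mathcal Z_-$, we would get total multiplicity at least $2.7k+O(1)$. So $\nu(a,b)=m$ for some $a,b$ with $-a,b\in[k/20,19k/20]$. If $m=2$, then by \eqref{symm} we may replace $b$ by $K_*-a$.

\textbf{Step 2: its halves satisfy $\nu(a,0)=\nu(0,b)=0$.} Apply \eqref{source} at a variable phase $\varphi$, with $f=w$ and $n=0$, and multiply by $\Gamma(a,b)$. Up to a term that is uniformly $\ll1$, we find that $P(a,b)$ equals
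\begin{equation}\label{expand}
\begin{split}
P(a,0)P(0,b)\psi_0&+c_0P(a,0)\sum_{0<j<b}\Gamma(0,j)P(j,b)\psi_j\\&+c_0P(0,b)\sum_{a<j<0}P(a,j)\Gamma(j,0)\psi_j.
\end{split}
\end{equation}
All factors are taken at $\varphi$, and $\psi_j=g(c_j(\varphi)-c_j(\theta))\check w_j$ vanishes at $\varphi=\theta$.

Suppose that $\nu(0,b)\ge1$. At $\varphi=\theta$, \eqref{poisson} gives
$$\Gamma(0,j)P(j,b)=P(0,b)\check w_j-P(0,j)\Gamma(j,b)w_b.$$
The right side is $\ll1$ for $j\le b/2$, and the left side is $\ll1$ for $j\ge b/2$. So all $\Gamma(0,j)P(j,b)$ have order at least $1$, and every term of \eqref{expand} has order at least $2$. This is a contradiction if $m=1$.

If $m=2$, the case $j=1$ gives $P(1,b)\ll1$ in addition to $P(0,b)\ll1$. The three-term recurrence in the left endpoint then gives $P(K_*,b)\ll1$, that is, $P(a,0)\ll1$. By the argument just given, all $P(a,j)\Gamma(j,0)$ have order at least $1$ too. So every term of \eqref{expand} has order at least $3$, again a contradiction. The case $\nu(a,0)\ge1$ is symmetric.

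\textbf{Step 3: gluing.} By \eqref{move}, every resonant site has a copy of this interval. Take the right half of the copy at $y$ (or the interval from (i), if $y$ is not resonant), the left half of the copy at $y'$, and a whole copy at the cluster in between, if there is one.

Now apply (i) with $\mu/1000$ in place of $\mu$, and with the corresponding length $k'$. Let $a_0$ run with step $\lfloor k'/4\rfloor$ through the positions for which $[a_0,a_0+2k']\subset[y,y']$ has distance at least $k'$ from the clusters. We obtain boundedly many intervals of order $0$. Consecutive ones share at least $k'/3$ sites, and the first and last in each gap lie inside the intervals already chosen. The union of all these intervals is $[y,y']$. Lemma \ref{add}(i) gives the upper bound for $\nu(y,y')$, and Lemma \ref{add}(ii) gives the lower bound.
\end{proof}

\section{Singular continuous spectrum}
We first collect the facts that need no arithmetic. When no $c_n$ vanishes they are in \cite[Section 3]{WZ}. The argument for (i) goes back to \cite{Dom,SS}, and that for (iii) to \cite{AJM,Han}.

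\begin{lemma}\label{soft}
\begin{itemize}
\item[(i)] $\cH_\theta$ has no absolutely continuous spectrum.
\item[(ii)] $\pm\lambda$ are not eigenvalues of $\cH_\theta$.
\item[(iii)] If $\theta$ is not $2\alpha$-rational, then $\cH_\theta$ has no eigenvalue in $(-\lambda,\lambda)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Since $\liminf_{n\to\pm\infty}|c_n|=0$, the operator is a trace class perturbation of a direct sum of finite matrices.

(ii) If $E=\pm\lambda$, then $|w_n|$ is constant by \eqref{uw}. For $u\in\ell^2$ this forces $w=0$. Then $|u(2n+1)|=|u(2n+2)|$ for all $n$, and $|u(2n)|=|u(2n+1)|$ with at most one exception. So $u=0$.

(iii) Let $0\ne w\in\ell^2$ solve \eqref{red} with $|t|<1$. Put $\hat w(x)=\sum w_ne^{2\pi inx}$, $F(x)=\sum\check w_ne^{2\pi inx}$ and $\Delta(x)=2t-2\cos2\pi x$. Then $gF=\Delta\hat w$ and $\hat w(x)=\sum_\pm e^{\pm2\pi i\theta}F(x\pm\omega)$. So, for almost every $x$, the sequence $f_k=e^{2\pi ik\theta}F(x+k\omega)$ is a nonzero solution of the real recurrence $f_{k+1}+f_{k-1}=gf_k/\Delta(x+k\omega)$. The Wronskian $\Im(f_1\bar f_0)$ is invariant under $x\mapsto x+\omega$, hence constant. Its modulus is at most $|\Delta(x)|\,|\hat w(x)F(x+\omega)/g|$, and $1/\Delta\notin L^1$, so it vanishes. Thus $f=\chi(x)\bar f$ with $|\chi|=1$ and $\chi(x+\omega)=e^{-4\pi i\theta}\chi(x)$. This implies $2\theta\in\omega\Z+\Z$.
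\end{proof}

The main result of this section is the following.

\begin{theorem}\label{sc}
If $E\ne\pm\lambda$ is an eigenvalue of $\cH_\theta$, then $R(\alpha,\theta)\le L$.
\end{theorem}

Let $w\in\ell^2$ solve \eqref{red}, with $w_0=1$. For an interval $[a,b]$ on which no $c_j$ vanishes, put
$$\cG(a,b)=\cG(b,a)=\Big(\sum_{a\le i<k\le b}G(i,k)^2\Big)^{1/2}.$$

\begin{lemma}\label{green}
There is a constant $C$ with the following properties. Let $z\in\Z$, let $\xi$ be either $\|z\omega\|$ or $\|2\theta+z\omega\|$, and assume $\xi\le1/C$. Then, on intervals where no $c_j$ vanishes,
\begin{align}
\cG(a,b)&\le C\big(\cG(a,z)+\cG(z,b)+\xi\,\cG(a,z)\cG(z,b)\big)&&\text{if }a<z<b,\label{merge}\\
\xi\,\cG(0,z)&\ge1/C&&\text{if }|z|\ge C.\label{gordon}
\end{align}
\end{lemma}

\begin{proof}
Let $f_j=w_{j-z}$ in the first case and $f_j=w_{z-j}$ in the second. Then $f_z=1$, and $f$ solves \eqref{red} with coefficients $\tilde c_j$ such that $|\tilde c_j-c_j|\le4\pi\xi$. So $|c_z|\ge|c_0|/2$, and $\|\psi\|_{\ell^2}\le C\xi$ in \eqref{source}.

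For a solution $v$ of \eqref{red}, the quotient $v_j/c_j=\check v_j$ is a fixed combination of $v_{j-1},v_j,v_{j+1}$. Hence, for $i<z<k$, \eqref{source} gives
\begin{align*}
|G(i,k)|\le{}&|G(z,k)|\Big(|f_i|+C\xi\Big(\sum_{i<j\le z}G(i,j)^2\Big)^{1/2}\Big)\\&+|G(i,z)|\Big(|f_k|+C\xi\Big(\sum_{z\le j<k}G(j,k)^2\Big)^{1/2}\Big).
\end{align*}
Taking the $\ell^2$ norm in $(i,k)$ proves \eqref{merge}.

For \eqref{gordon}, assume by symmetry that $z>0$. Write $W_j(v,f)=v_{j+1}f_j-v_jf_{j+1}$. If $v$ solves \eqref{red}, then $W_j(v,f)-W_{j-1}(v,f)=\check v_j\psi_j$. Taking $v=w$ and summing from $+\infty$, we get $W_z(w,f)=O(\xi)$. Now take $v=G(0,\cdot)$. Then $W_z(v,f)=f_0+O(\xi\cG(0,z))$ and $W_z(v,w)=1$. The identity
$$W_z(v,w)f_z+W_z(w,f)v_z-W_z(v,f)w_z=0$$
gives $1-f_0w_z=O(\xi\cG(0,z))$. Since $f_0w_z\to0$ as $z\to\infty$, \eqref{gordon} follows.
\end{proof}

We record two consequences, in the notation of Section \ref{arith}. By Lemma \ref{upper}, $\cG(a,b)\lesssim1/\Gamma(a,b)$ if $b-a=O(\ell)$. So, if $z=O(\ell)$ is resonant with $|z|\to\infty$, and $\xi\ll1$ is as in Lemma \ref{green}, then
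\begin{equation}\label{apriori}
\Gamma(0,z)\lesssim\xi.
\end{equation}
(This is trivial if $\Gamma(0,z)=0$.) Next, let $y_0<\dots<y_r$, where $y_1,\dots,y_{r-1}$ are resonant with corresponding quantities $\xi(y_i)$. Suppose that $\cG(y_i,y_{i+1})\lesssim1/b_i$ and $b_{i-1},b_i\lesssim\xi(y_i)$, with $b_i>0$. Then
\begin{equation}\label{chainup}
\cG(y_0,y_r)\le e^{o(\ell)r}\prod_{0<i<r}\xi(y_i)\Big/\prod_{0\le i<r}b_i.
\end{equation}
Indeed, after dividing all $b_i$ by a common factor $e^{o(\ell)}$, the hypotheses hold with $\le$ in place of $\lesssim$. Then \eqref{chainup} follows from \eqref{merge} by induction on $r$, because at each step the bound for the third term is the largest.

\medskip
\noindent\textbf{Proof of Theorem \ref{sc}:}
We must show that $\rho(n)\le e^{o(N)}$ for every sequence $n$. In the aperiodic case this follows from Lemma \ref{sites}(iii),(iv) and \eqref{apriori}. In the periodic case, by Lemma \ref{per}(i), it suffices to show that $\rho(z_i)\le e^{o(N)}$ for all $i$.

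\textbf{Case A.} By \eqref{apriori}, $\gamma_0\lesssim\eta$. Lemma \ref{per}(ii) gives $\gamma_j\lesssim(1+|j|)\eta$, so every factor in Lemma \ref{per}(i) is $\lesssim1$.

\textbf{Case B.} By \eqref{apriori} at $K$ and Lemma \ref{per}(iv), $\Gamma_i\lesssim s\lesssim\tau$ for all $i$. We divide the sites $z_i$ into strong and weak ones. If $s\lesssim\eta$, all are strong. If $\eta\ll s$, then in each pair $\{z_{2j},z_{2j+1}\}$ one site with the larger $|\xi_i|$ is weak, and the other is strong. A weak site has $|\xi_i|\ge|\tau|/2$. The origin and the exceptional site are strong.

For consecutive strong sites $y<y'$, let $b(y,y')$ be $|\Gamma(y,y')|$ divided by the $|\xi_i|$ of the weak sites between them, of which there are at most two. By \eqref{chainup}, $\cG(y,y')\lesssim1/b(y,y')$ whenever $b(y,y')\ne0$. We claim that
\begin{equation}\label{claim}
b(y,y')\lesssim\xi_i\quad\text{if }z_i\in\{y,y'\}\text{ and }i\ne0,i_*.
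\end{equation}

This is clear if $s\lesssim\eta$. Let $\eta\ll s$, so that $\eta\ll\tau$. By \eqref{chainup}, $\cG(0,q)\lesssim\tau/\gamma_0$, and then \eqref{gordon} gives $\gamma_0\lesssim\eta\tau$. Let $y$ and $y'$ belong to the pairs $j$ and $j+1$. The weak sites of these two pairs have values $|\xi_i|$ comparable to $M=\max\{|j\eta|,|\tau_j|\}$. If one of them lies between $y$ and $y'$, then $b(y,y')\lesssim\gamma_j/M$, and \eqref{claim} follows from \eqref{ratio}. Otherwise $|\tau_j|\le|j\eta|$ and $|(j+1)\eta|\le|\tau_{j+1}|$. These four numbers then differ by $O(|\eta|)$, so all are at least $|\tau|/3$, while $b(y,y')\lesssim s\lesssim\tau$. This proves \eqref{claim}.

Move away from the origin and use Lemma \ref{per}(i). Reaching a weak site multiplies $\rho$ by a factor $\lesssim1$. By \eqref{claim}, so does passing from one strong site to the next, unless the latter is exceptional. It remains to bound $\rho(z_{i_*})$, and we may assume that it is nonzero. Apply \eqref{chainup} to the strong sites from $0$ to $z_{i_*}$. This gives
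$$|\tau_J|\,\cG(0,z_{i_*})\le e^{o(N)}/\rho(z_{i_*}).$$
By \eqref{gordon}, $\rho(z_{i_*})\le e^{o(N)}$.

\textbf{Case C.} It suffices to prove $\gamma_j\lesssim(1+|j|)^2\eta^2$. If there are barriers, this is contained in Lemma \ref{per}(iii). So assume there are none. We must show that $e^{-Lq}\lesssim\eta^2$, which is the analogue of the doubled Gordon bound of \cite{Liu26}. Suppose instead that $\eta^2\ll e^{-Lq}$. By \eqref{apriori}, $e^{-Lq}\lesssim\eta$, so $L>0$ and Section \ref{zeros} applies.

At the phase $\theta+x$ put
$$F(x)=P(K-q,q),\quad A(x)=\Gamma(K-q,0)P(0,q),\quad B(x)=P(K-q,0)\Gamma(0,q).$$
By Proposition \ref{structure}, $\nu(0,q)=\nu(K-q,0)=0$. As there are no barriers, $A(0)\approx B(0)\approx e^{-Lq}$, and the ratios $A(\pm\eta)/A(0)$ and $B(\pm\eta)/B(0)$ tend to $1$. Let $M=\max\{|A(0)|,|B(0)|\}$. By \eqref{poisson},
$$F(j\eta)\check w_{jq}=A(j\eta)w_{K+(j-1)q}+B(j\eta)w_{(j+1)q}.$$
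The case $j=0$ gives $F(0)=o(M)$. Since $F$ is even, $F(\pm\eta)-F(0)\lesssim\eta^2\ll M$. The cases $j=\pm1$ now give $A(0)w_K=o(M)$ and $B(0)w_0=o(M)$. But $w_K=\pm w_0$, because $w_{K-\cdot}$ also solves \eqref{red} and the $\ell^2$ solution is unique up to a factor. So $M=o(M)$, a contradiction. \qed

\begin{remark}\label{dual}
For the Type III model of \cite[Theorem 1.2]{WZ}, the exclusion of $2\alpha$-rational phases cannot be removed. At the phase $\alpha$, with $x_n=2\pi(2n+1)\alpha$, its eigenvalue equation is
$$a_{n+1}+a_{n-1}+\lambda(a_n\cos x_n+ib_n\sin x_n)=Ea_n,\qquad-\lambda(ia_n\sin x_n+b_n\cos x_n)=Eb_n.$$
Take $\lambda=|\cos2\pi\alpha-\cos6\pi\alpha|/\sin^26\pi\alpha$ and $E=-\lambda\cos6\pi\alpha\in(-\lambda,\lambda)$. Put $a_0=1$, $a_{-1}=(E^2-\lambda^2)/(E+\lambda\cos2\pi\alpha)=\pm1$, and $a_n=0$ otherwise. Determine $b_{-1},b_0$ from the second equation and $b_{-2},b_1$ from the first, and let the other $b_n$ vanish. This is a finitely supported eigenvector.
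\end{remark}

\section{Anderson localization}
In this section we prove the converse of Theorem \ref{sc}.

\begin{theorem}\label{al}
If $L>R(\alpha,\theta)$, every polynomially bounded solution of \eqref{red} decays exponentially.
\end{theorem}

Let $w$ be such a solution, with $w_0=1$. It suffices to show that $|w_n|\le e^{-\eps N}$ for every sequence $n$ as in Section \ref{arith}. The hypothesis gives
\begin{equation}\label{hyp}
\rho(y)\le e^{-\eps|y|}\quad\text{for large }|y|.
\end{equation}
Let $K$ be as in Lemma \ref{sites}(iii). Then $e^{-L|K|}\lesssim\|2\theta+K\omega\|\ll1$, so $|K|\ge\eps\ell$. Thus \eqref{sep} holds, and a second use of \eqref{hyp} gives
\begin{equation}\label{first}
e^{-L|K|}\ll\|2\theta+K\omega\|.
\end{equation}

We will use the following maximum principle.

\begin{lemma}\label{max}
Suppose that $Z_j\ge0$, and that $Z_j\le\kappa_j^-Z_{j-1}+\kappa_j^+Z_{j+1}$ for $j_0<j<j_1$, where $0\le\kappa_j^\pm\le1/4$. Then, for these $j$,
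$$Z_j\le Z_{j_0}\prod_{j_0<k\le j}2\kappa_k^-+Z_{j_1}\prod_{j\le k<j_1}2\kappa_k^+.$$
\end{lemma}

\begin{proof}
Put $\kappa^-_{j_1}=\kappa^+_{j_0}=0$. The right side $U_j$ satisfies $U_j\ge\kappa_j^-U_{j-1}+\kappa_j^+U_{j+1}$, and it equals $Z_j$ at both ends. So $Z-U$ cannot have a positive maximum.
\end{proof}

\subsection{The aperiodic case}
Suppose that $n$ has distance at least $\eps\ell$ from the resonant sites. Proposition \ref{structure}(i), with $\mu$ small and $a_0=n-\lfloor k/2\rfloor$, gives an interval of order $0$ around $n$. Then $w_n\ll1$ by \eqref{poisson}.

Otherwise there is a mirror site $K=n+o(N)$, and $\theta$ is not $2\alpha$-rational. By reflection, assume $K>0$. The only resonant sites in $[-3K,3K]$ are $0$ and $K$. Take $a$ from Proposition \ref{structure}(i), with $\mu$ small and $a_0=-2K$. Then $\nu(a,K)=1$, and $P(a,K)\lesssim e^{-LK}$ by \eqref{poisson} at $0$. By \eqref{cov} and \eqref{first},
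$$P(0,K-a)=P(a,K;-\theta-K\omega)\approx\|2\theta+K\omega\|.$$
Now \eqref{poisson} at $n$ gives $w_n\lesssim e^{-LK}/\|2\theta+K\omega\|\ll1$.

\subsection{The effective Jacobi matrix}
From now on we are in the periodic case. By Proposition \ref{structure}, $P(z_i,z_{i+1})\approx1$. So, if $z_i\le n\le z_{i+1}$,
$$w_n\lesssim e^{-L(n-z_i)}|w_{z_i}|+e^{-L(z_{i+1}-n)}|w_{z_{i+1}}|.$$
A nonzero endpoint has modulus at least $\max\{\eps q,N-2q\}\ge\eps N$. Put $r_i=w_{z_i}$. It therefore suffices to prove that
\begin{equation}\label{goal}
|r_i|\le e^{-\eps N}\quad\text{whenever $|z_i|$ is comparable to $N$.}
\end{equation}

In Cases A and B, \eqref{poisson} on $[z_{i-1},z_{i+1}]$ is the exact Jacobi equation
\begin{equation}\label{eff}
d_ir_i=h_{i-1}r_{i-1}+h_ir_{i+1},
\end{equation}
where
$$h_i=\frac{\Gamma(z_i,z_{i+1})}{P(z_i,z_{i+1})},\qquad d_i=\frac{P(z_{i-1},z_{i+1})}{c_{z_i}P(z_{i-1},z_i)P(z_i,z_{i+1})}.$$
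Regard $d_i$ and $h_i$ as functions of the phase $\varphi$. By Proposition \ref{structure}, $\nu(z_{i-1},z_{i+1})=1$. So for $\varphi-\theta\ll1$ we have
\begin{equation}\label{trans}
d_i\ll1,\qquad d_i'\approx1,\qquad d_i''\lesssim1,\qquad h_i,\,h_i',\,h_i''\ll1.
\end{equation}
By \eqref{cov}, $d_i(\theta)$ equals $d_0(\theta+\xi_i)$ at direct sites and $d_0(\theta-\xi_i)$ at mirror sites. Hence, at the phase $\theta$,
\begin{equation}\label{entries}
d_i-d_0\approx\xi_i,\qquad h_i\approx\Gamma_i,\qquad d_0\lesssim\Gamma_{-1}+\Gamma_0.
\end{equation}
The last bound is \eqref{eff} at $i=0$.

\textbf{Case A.} By \eqref{hyp} at $q$, $\gamma_0\ll\eta$. By Lemma \ref{per}(ii), $h_j\ll(1+|j|)\eta$. So $d_j\approx j\eta$ for $j\ne0$, and \eqref{eff} gives $|r_j|\le\kappa(|r_{j-1}|+|r_{j+1}|)$ with $\kappa\ll1$. Lemma \ref{max}, applied between $0$ and $2j$, proves \eqref{goal}.

\textbf{Case C.} Here we use $F(x)=P(K-q,q;\theta+x)$, which is even and has order $2$ by Proposition \ref{structure}. Thus $F(j\eta)-F(0)\approx(j\eta)^2$. Put $Z_j=|w_{jq}|+|w_{K+jq}|$. By \eqref{poisson},
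$$F(j\eta)Z_j\lesssim\gamma_{j-1}Z_{j-1}+\gamma_jZ_{j+1}.$$
By \eqref{hyp} at $z_1$, $\gamma_0\ll\eta^2$. By Lemma \ref{per}(iii), $\gamma_j\lesssim(1+|j|)^2\gamma_0$. The case $j=0$ now gives $F(0)\ll\eta^2$. So $Z_j\le\kappa(Z_{j-1}+Z_{j+1})$ for $j\ne0$, with $\kappa\ll1$, and \eqref{goal} follows as in Case A.

\textbf{Case B.} Here $d_0\lesssim s$ and $h_i\lesssim s$ for all $i$, and $s\ll\tau$ by \eqref{first}. There are two subcases.

(B1) $s\ll\eta$. Then $d_i\approx\xi_i$ for $i\ne0,i_*$, so
\begin{equation}\label{B1}
r_i\lesssim\frac{\Gamma_{i-1}}{|\xi_i|}|r_{i-1}|+\frac{\Gamma_i}{|\xi_i|}|r_{i+1}|\qquad(i\ne0,i_*).
\end{equation}
The coefficients are $\lesssim s/\eta\ll1$.

(B2) $\eta\lesssim s$. Then $\eta\ll\tau$, and we treat each pair of sites as a unit. Put
$$\cP(x)=d_0(\theta+x)d_0(\theta-\tau-x)-h_0(\theta+x)^2.$$
By \eqref{cov}, $\cP(j\eta)=d_{2j}d_{2j+1}-h_{2j}^2$, and $\cP$ is even about $-\tau/2$. By \eqref{trans}, $\cP''\approx1$ for $x\ll1$. Hence
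\begin{equation}\label{quad}
\cP(j\eta)-\cP(0)\approx(j\eta+\tau/2)^2-(\tau/2)^2=j\eta\tau_j.
\end{equation}
With $i=2j$, the equations \eqref{eff} at $i$ and $i+1$ give
\begin{align*}
\cP(j\eta)r_i&=d_{i+1}h_{i-1}r_{i-1}+h_ih_{i+1}r_{i+2},\\
\cP(j\eta)r_{i+1}&=h_ih_{i-1}r_{i-1}+d_ih_{i+1}r_{i+2}.
\end{align*}
For every $k$ we have $d_{k\pm2}-d_k\lesssim\eta\lesssim s$. So \eqref{eff} at $k$ gives $d_{k\pm2}r_k\lesssim s(|r_{k-1}|+|r_k|+|r_{k+1}|)$. Use this for $k=i-1$ and $k=i+2$, and put $Z_j=|r_{2j}|+|r_{2j+1}|$. By Lemma \ref{per}(iv),
$$\cP(j\eta)Z_j\lesssim\gamma_{j-1}(Z_{j-1}+Z_j)+\gamma_j(Z_j+Z_{j+1}).$$
The case $j=0$ gives $\cP(0)\lesssim\gamma_{-1}+\gamma_0$. By \eqref{hyp} at $q$, $\gamma_0\ll\eta\tau$. So \eqref{ratio} and \eqref{quad} yield
\begin{equation}\label{B2}
Z_j\lesssim\frac{\gamma_{j-1}}{|j\eta\tau_j|}Z_{j-1}+\frac{\gamma_j}{|j\eta\tau_j|}Z_{j+1}\qquad(j\ne0,J),
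\end{equation}
with coefficients $\lesssim\gamma_0/(\eta\tau)\ll1$. At the two remaining indices, $i=1$ and $i=2J$, we have $d_i\approx\tau$. There \eqref{eff} gives $r_i\lesssim(s/\tau)(|r_{i-1}|+|r_{i+1}|)$.

\smallskip
In both subcases there is $\kappa=e^{-\eps q}$ such that $|r_i|\le\kappa^3\max_{|k-i|\le3}|r_k|$ for all $i\ne0,i_*$. Note that $\kappa$ does not depend on the constant in $i=O(N/q)$. Iterate this inequality until $0$ or $i_*$ is reached, or for a large multiple of $N/q$ steps. Since $w$ is polynomially bounded, for every fixed $C_1$ we get
\begin{equation}\label{twobump}
|r_i|\le\kappa^{|i|}+|r_{i_*}|\kappa^{|i-i_*|}+e^{-C_1N}.
\end{equation}
This proves \eqref{goal}, unless the exceptional site exists and $|z_{i_*}|$ is comparable to $N$.

\subsection{The exceptional site}
We assume now that we are in this situation. By \eqref{twobump}, it remains to show that $|r_{i_*}|\le e^{-\eps N}$. Put $\sigma=\tau_J$, which is nonzero. The reflection $i\mapsto i_*-i$ exchanges the ends of the \emph{middle link} $\{J,J+1\}$.

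\begin{lemma}\label{middle}
We have $|\sigma|\ge e^{-CN}$ and $|h_J|(|r_J|^2+|r_{J+1}|^2)\le e^{-\eps N}|\sigma|$.
\end{lemma}

\begin{proof}
Walk from the index $0$ to the nearer end of the middle link. At each step, take $\Gamma_i$ for the link crossed, divided by $|\xi_k|$ for the index reached. Let $X$ be the product of these quotients, and let $X'$ be the same product for the walk that starts at $i_*$. By Lemma \ref{per}(i) and \eqref{hyp},
\begin{equation}\label{XX}
X\Gamma_JX'=e^{o(N)}|\sigma|\rho(z_{i_*})\le e^{-\eps N}|\sigma|.
\end{equation}
Since $\tau=\sigma-J\eta$ and $|\sigma|\le|\eta|/8$, Lemma \ref{per}(iii) says that either $\gamma_j\approx e^{-Lq}$ for all $j$, or
\begin{equation}\label{regular}
\gamma_j\approx e^{-Lq}(1+|2j+1-J|)^2\eta^2\quad\text{for all }j.
\end{equation}
In both cases $\Gamma_{i_*-1-i}\approx\Gamma_i$. Also $\xi_{i_*-i}=\sigma-\xi_i\approx\xi_i$ for $i\ne0,i_*$. Hence $X'=e^{o(N)}X$.

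We claim that $|r_J|+|r_{J+1}|\le e^{o(N)}(X+X')$. In (B1) this is Lemma \ref{max}, applied to \eqref{B1} between $0$ and $i_*$. In (B2), $|J|$ is comparable to $|\tau/\eta|$, which tends to infinity. So $q=o(N)$ and $|\eta|\ge s/(2|J|)=e^{-o(N)}$, and each single factor of $X$ and $X'$ is $e^{o(N)}$. Apply Lemma \ref{max} to \eqref{B2} between $0$ and $J$. For $|j-J/2|\le1$, the two resulting products agree with $X$ and $X'$ up to $e^{o(N)}$ and boundedly many such factors. This proves the claim. Together with \eqref{XX}, it gives the second assertion.

For the first assertion, let $\zeta=(|J|+1)|\eta|$, so that $s\le|\tau|\le\zeta\le1$. Strictly between $0$ and $i_*$ there are at least $2|J|-2$ indices, each with $|\xi_i|\le\zeta$. Exactly $|J|$ of the links between $0$ and $i_*$ have odd index. By \eqref{regular} and Stirling's formula, the product of all the $\Gamma_i$ over these and the even links is at least $e^{-CN}\zeta^{2|J|}$. Thus $X\Gamma_JX'\ge e^{-CN}\zeta^2\ge e^{-CN}s^2$, and \eqref{XX} gives $|\sigma|\ge e^{-CN}$.
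\end{proof}

\noindent\textbf{Proof of Theorem \ref{al}:}
Put $\tilde r_i=r_{i_*-i}$. By \eqref{cov}, $\tilde r$ solves \eqref{eff} with the coefficients $\tilde d_i=d_i(\theta-\sigma)$ and $\tilde h_i=h_i(\theta-\sigma)$, and $\tilde h_J=h_J$. By \eqref{trans}, $d_i-\tilde d_i\approx\sigma$ and $h_i-\tilde h_i\ll\sigma$. With $W_i=h_ir_{i+1}\tilde r_i-\tilde h_i\tilde r_{i+1}r_i$, the two equations give
\begin{equation}\label{wr}
(d_i-\tilde d_i)r_i\tilde r_i=W_i-W_{i-1}+(h_{i-1}-\tilde h_{i-1})(r_{i-1}\tilde r_i+r_i\tilde r_{i-1}).
\end{equation}
Let $i_1=\lceil C_2N/q\rceil$. Sum \eqref{wr} over $-i_1\le i\le J$ if $J\ge0$, and over $J+1\le i\le i_1$ if $J<0$. These indices satisfy $|i-i_*|\ge|i_*|/2$, so \eqref{twobump} gives
$$|r_i|\le\kappa^{|i|}+e^{-\eps N},\qquad|\tilde r_i|\le|r_{i_*}|\kappa^{|i|}+e^{-\eps N}.$$
The term $i=0$ on the left of \eqref{wr} is $\approx\sigma r_{i_*}$. The other terms on the left, and the terms containing $h-\tilde h$, add up to $\lesssim\sigma(\kappa|r_{i_*}|+e^{-\eps N})$.

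Two boundary terms remain. The first is $W_J=h_J(r_{J+1}^2-r_J^2)$, and $|W_J|\le e^{-\eps N}|\sigma|$ by Lemma \ref{middle}. The term at the far end obeys the same bound if $C_1$ and $C_2$ are large, by \eqref{twobump} and $|\sigma|\ge e^{-CN}$. Dividing by $\sigma$, we obtain
$$r_{i_*}\lesssim\kappa|r_{i_*}|+e^{-\eps N}.$$
Since $\kappa\ll1$ and $q\le20N$, it follows that $|r_{i_*}|\le e^{-\eps N}$. This proves \eqref{goal} in the last remaining case. \qed

\bigskip
\noindent\textbf{Proof of Theorem \ref{main}:}
The spectral measures of $\cH_\theta$ are carried by the energies that admit a nonzero polynomially bounded solution \cite{Ber}. If $|E|>E_c$, then $L>R$, and by Theorem \ref{al} each such solution decays exponentially. This is the first assertion.

By Lemma \ref{soft}(i),(ii), there is no absolutely continuous spectrum, and $\pm\lambda$ are not eigenvalues. If $R>0$, then $L<R$ for all $|E|<E_c$, and Theorem \ref{sc} excludes the other eigenvalues there. If $R=0$, then $E_c=\lambda$, and Lemma \ref{soft}(iii) applies when $\theta$ is not $2\alpha$-rational. \qed

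\begin{thebibliography}{99}
\bibitem{Anderson} P. W. Anderson, Absence of diffusion in certain random lattices, Phys. Rev. 109 (1958).
\bibitem{Avila} A. Avila, Global theory of one-frequency Schr\"odinger operators, Acta Math. 215 (2015).
\bibitem{AJ} A. Avila and S. Jitomirskaya, The Ten Martini Problem, Ann. of Math. 170 (2009).
\bibitem{AJM} A. Avila, S. Jitomirskaya and C. A. Marx, Spectral theory of extended Harper's model and a question by Erd\H{o}s and Szekeres, Invent. Math. 210 (2017).
\bibitem{AYZ} A. Avila, J. You and Q. Zhou, Sharp phase transitions for the almost Mathieu operator, Duke Math. J. 166 (2017).
\bibitem{AS} J. Avron and B. Simon, Singular continuous spectrum for a class of almost periodic Jacobi matrices, Bull. Amer. Math. Soc. 6 (1982).
\bibitem{Ber} Ju. M. Berezanskii, Expansions in Eigenfunctions of Selfadjoint Operators, Transl. Math. Monogr. 17, Amer. Math. Soc., 1968.
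\bibitem{Dom} J. Dombrowski, Quasitriangular matrices, Proc. Amer. Math. Soc. 69 (1978).
\bibitem{Furman} A. Furman, On the multiplicative ergodic theorem for uniquely ergodic systems, Ann. Inst. H. Poincar\'e Probab. Statist. 33 (1997).
\bibitem{Gordon} A. Gordon, The point spectrum of the one-dimensional Schr\"odinger operator, Uspehi Mat. Nauk 31 (1976).
\bibitem{Han} R. Han, Absence of point spectrum for the self-dual extended Harper's model, arXiv:1909.03995.
\bibitem{HJ} R. Han and S. Jitomirskaya, Full measure reducibility and localization for Jacobi operators: a topological criterion, arXiv:1608.01032.
\bibitem{HJY} R. Han, S. Jitomirskaya and F. Yang, Anti-resonances and sharp analysis of Maryland localization for all parameters, arXiv:2205.04021.
\bibitem{HWY} J. He, X. Wang and J. You, Cumulative resonances of the almost Mathieu operators, arXiv:2612.21322.
\bibitem{HX} J. He and X. Xia, Arithmetic phase transitions for mosaic Maryland model, arXiv:2209.01442.
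\bibitem{J99} S. Jitomirskaya, Metal-insulator transition for the almost Mathieu operator, Ann. of Math. 150 (1999).
\bibitem{J21} S. Jitomirskaya, On point spectrum of critical almost Mathieu operators, Adv. Math. 392 (2021).
\bibitem{JL17} S. Jitomirskaya and W. Liu, Arithmetic spectral transitions for the Maryland model, Comm. Pure Appl. Math. 70 (2017).
\bibitem{JL18} S. Jitomirskaya and W. Liu, Universal hierarchical structure of quasiperiodic eigenfunctions, Ann. of Math. 187 (2018).
\bibitem{JL24} S. Jitomirskaya and W. Liu, Universal reflective-hierarchical structure of quasiperiodic eigenfunctions and sharp spectral transition in phase, arXiv:1802.00781.
\bibitem{JL26} S. Jitomirskaya and W. Liu, The complete arithmetic transition for the almost Mathieu operator, arXiv:2612.23167.
\bibitem{JS} S. Jitomirskaya and B. Simon, Operators with singular continuous spectrum. III. Almost periodic Schr\"odinger operators, Comm. Math. Phys. 165 (1994).
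\bibitem{Liu25} W. Liu, Small denominators and large numerators of quasiperiodic Schr\"odinger operators, Peking Math. J. (2025).
\bibitem{Liu26} W. Liu, A doubled Gordon threshold for palindromic quasiperiodic Schr\"odinger operators, arXiv:2607.24188.
\bibitem{SS} B. Simon and T. Spencer, Trace class perturbations and the absence of absolutely continuous spectra, Comm. Math. Phys. 125 (1989).
\bibitem{WXYZZ} Y. Wang, X. Xia, J. You, Z. Zheng and Q. Zhou, Exact mobility edges for 1D quasiperiodic models, Comm. Math. Phys. 401 (2023).
\bibitem{WZ} Y. Wang and Q. Zhou, Exact new mobility edges, arXiv:2501.17523.
\bibitem{ZWPZL} X.-C. Zhou, Y. Wang, T.-F. J. Poon, Q. Zhou and X.-J. Liu, Exact new mobility edges between critical and localized states, Phys. Rev. Lett. 131 (2023).
\end{thebibliography}

\end{document}
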